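\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Dirac reduction of dual Poisson-presymplectic pairs\\ by arbitrary second-class constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reduction theorem of B\l aszak and Marciniak requires the kernel of the presymplectic form to be tangent to the constraints. This assumption is removed. The restricted form is dual to the Dirac bracket exactly when an explicit $r\times r$ matrix vanishes, $r$ being the number of Casimirs. This always happens for $r\le1$. In general the Dirac bracket has a global dual form once $\ell(r)$ decoupled canonical pairs are added, where $\ell(2)=1$ and $\ell(r)=\lfloor(r-1)/2\rfloor$ for $r\ge3$. The proof rests on an $h$-principle for the dual forms of a fixed Poisson operator. Two examples show that $\ell(r)$ is optimal for every $r$.
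\end{abstract}

\section{Introduction}

The bracket of Dirac \cite{Dirac} makes a level set $\cS$ of second-class constraints into a Poisson manifold, and Marsden and Ratiu \cite{MR} gave the construction its geometric form. B\l aszak and Marciniak \cite{BM} reduced, along with a Poisson operator $\Pi$, a presymplectic form $\Omega$ dual to it. Their main theorem gives a dual pair on $\cS$ provided that $\ker\Omega$ is tangent to $\cS$. For the canonical pair this forbids constraints that depend on the Casimir variables.

Here we allow any second-class constraints. The reduced operator may then have no dual form at all. We prove that it always acquires one on $\cS\times\R^{2\ell(r)}$, where $r$ is the number of Casimirs and
\begin{equation}\label{ell}
\ell(0)=\ell(1)=0,\qquad \ell(2)=1,\qquad \ell(r)=\left\lfloor\frac{r-1}{2}\right\rfloor\quad\text{for }r\ge3 .
\end{equation}
None of these numbers can be lowered. They do not depend on the dimension or on the number of constraints, and no compactness or completeness is assumed.

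A dual form is a closed extension of the symplectic form of the leaves that has the least possible rank. Its local existence is shown in \cite{BM}. Closed extensions without the rank condition were studied by Gotay, Lashof, \'Sniatycki and Weinstein \cite{GLSW} and by Bojowald and Strobl \cite{BS}. The rank condition is nonlinear: it says that the associated symplectic connection \cite{GLS} is flat. The $h$-principle of Fernandes and Frejlich \cite{FF} produces closed extensions by deforming the Poisson operator, which must stay fixed here.

Closest to our method are Gromov's theorem on isosymplectic immersions \cite[3.4.2]{Gromov} and its version for foliated domains, due to Datta and Islam \cite{DI}. From the latter one can deduce the existence of a dual form near $\cS\times0$ with $\lceil r/2\rceil$ added pairs. For $r\ge3$ the optimal number is smaller by one. To reach it we need presymplectic targets, and we give a direct argument for them. Its oscillating step is a version of the twist of Nash \cite{Nash}, and its topological input is a theorem of McDuff \cite{McDuff}. Adding canonical variables is also a familiar device in the conversion of second-class constraints \cite{BT}.

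The plan is the following. The rest of this section fixes the notation. Section 2 studies when a given Poisson operator has a dual form after variables are added. Section 3 applies this to Dirac reduction and contains the main theorem. Section 4 gives the two examples that prove its sharpness.

All objects are smooth, and manifolds are Hausdorff, second countable and without boundary. We write $X_f=\Pi\,df$, $\{f,g\}=X_g(f)$ and $\Omega X=i_X\Omega$. Following \cite{BM}, a Poisson operator $\Pi$ and a closed two-form $\Omega$ are a \emph{dual Poisson-presymplectic pair} (dual P-p pair) if there are functions $c_1,\dots,c_r$ and vector fields $Y_1,\dots,Y_r$ such that the $dc_i$ span $\ker\Pi$, the $Y_i$ span $\ker\Omega$, and
\begin{equation}\label{partition}
Y_i(c_j)=\delta_{ij},\qquad I=\Pi\Omega+\sum_{i=1}^rY_i\otimes dc_i .
\end{equation}
We then call $\Omega$ a \emph{dual form} of $\Pi$. The fields $Y_i$ preserve $\Omega$. They commute, because $[Y_i,Y_j]$ lies in $\ker\Omega$ and annihilates all the $c_k$.

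\section{Dual forms and auxiliary variables}

In this section $\cS$ is any manifold of dimension $2n+r$.

\begin{definition}
A map $c=(c_1,\dots,c_r):\cS\to\R^r$ and a closed two-form $\omega$ are \emph{admissible data} if $\omega^n\wedge dc_1\wedge\dots\wedge dc_r$ vanishes nowhere.
\end{definition}

The level sets of $c$ are then symplectic. We call them leaves and denote their tangent bundle by $T\cN$. They define a Poisson operator $\pi$: the field $\pi\,df$ is tangent to the leaves and $\omega(\pi\,df,v)=df(v)$ for $v\in T\cN$. There are unique fields $Y_i$ with $Y_i(c_j)=\delta_{ij}$ and $\omega(Y_i,T\cN)=0$. We put $\kappa_{ij}=\omega(Y_i,Y_j)$.

\begin{lemma}\label{dual}
A closed two-form $\omega'$ is dual to $\pi$ if and only if it agrees with $\omega$ on the leaves and $(\omega')^{n+1}=0$. In that case (\ref{partition}) holds with the Casimirs $c_i$. The form $\omega$ itself is dual to $\pi$ if and only if $\kappa=0$.
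\end{lemma}

\begin{proof}
A dual form has rank $2n$ and satisfies $\pi\omega'v=v$ for $v\in T\cN$. The latter identity says that $\omega'=\omega$ on the leaves. Conversely, under the two conditions $\ker\omega'$ is a complement of $T\cN$. It has a basis $Y_i'$ with $Y_i'(c_j)=\delta_{ij}$, and (\ref{partition}) holds both on this basis and on $T\cN$. Finally, the splitting $T\cS=T\cN\oplus Sp\{Y_i\}$ is $\omega$-orthogonal, so $\operatorname{rank}\omega=2n+\operatorname{rank}\kappa$.
\end{proof}

We now add $\ell$ canonical pairs $y=(q_1,p_1,\dots,q_\ell,p_\ell)$ and set
\[
\bar\cS=\cS\times\R^{2\ell},\qquad \omega_0=\sum_jdq_j\wedge dp_j,\qquad \bar\omega=\omega+\omega_0,\qquad N=n+\ell .
\]
The data $(c,\bar\omega)$ are admissible. Their operator $\bar\pi$ is the sum of $\pi$ and the canonical operator of $\R^{2\ell}$. We call $\cS\times0$ the zero section. A one-form is \emph{semibasic} if it has the form $\sum f_i\,dc_i$. Its differential then vanishes on the leaves.

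\begin{definition}
Let $A\subset\cS$ be closed. A \emph{flattening near $A$} is a semibasic one-form $\alpha$, defined on a neighbourhood of $A\times0$ in $\bar\cS$, such that $(\bar\omega+d\alpha)^{N+1}=0$.
\end{definition}

By Lemma \ref{dual}, $\bar\omega+d\alpha$ is dual to $\bar\pi$ where it is defined. The first step is to show that the size of the neighbourhood is irrelevant.

\begin{lemma}\label{global}
If there is a flattening near $\cS$, then $\bar\pi$ has a dual form on all of $\bar\cS$ that is cohomologous to $\bar\omega$.
\end{lemma}

\begin{proof}
Choose a proper function $\rho\ge0$ on $\cS$. There is a positive function $\delta$ on $\R$ such that the flattening $\alpha$ is defined wherever $q_j^2+p_j^2<2\delta(\rho(x))$ for all $j$. Fix $\mu:\R\to(0,1)$ with $\mu'>0$ and put
\[
I_j=\delta(\rho)\mu(p_j),\qquad \theta_j=-\frac{q_j}{\delta(\rho)\mu'(p_j)},\qquad u=\frac{\delta'(\rho)}{\delta(\rho)}\sum_j\frac{q_j\,\mu(p_j)}{\mu'(p_j)} .
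\]
Then $-\sum\theta_j\,dI_j=\sum q_j\,dp_j+u\,d\rho$. Hence the map $\iota:\bar\cS\to\R^{2\ell}=\C^\ell$ with components $\sqrt{2I_j}\,e^{i\theta_j}$ satisfies
\[
\iota^*\omega_0=\sum_j dI_j\wedge d\theta_j=\omega_0+du\wedge d\rho .
\]
The flow $\phi_t$ of $\pi\,d\rho$ preserves $c$ and $\rho$. It is complete because $\rho$ is proper. Thus
\[
\Theta(x,y)=\bigl(\phi_{-u(x,y)}(x),\ \iota(x,y)\bigr)
\]
maps $\bar\cS$ into the domain of $\alpha$ and preserves $c$. On the leaves, $\Theta^*\omega=\omega-du\wedge d\rho$, and so $\Theta^*\bar\omega=\bar\omega$ there. By Lemma \ref{dual} the form $\Theta^*(\bar\omega+d\alpha)$ is dual to $\bar\pi$. It has the class of $\bar\omega$, since $\Theta$ is homotopic to the identity.
\end{proof}

The next lemma is Moser's argument \cite{Moser} along the leaves, with the primitives recorded.

\begin{lemma}\label{moser}
Let $\beta$ be a one-form near $A\times0$. Suppose that at the points of the zero section $\beta$ vanishes and $\bar\omega+s\,d\beta$ is nondegenerate on the leaves of $\bar\cS$ for $0\le s\le1$. Then near $A\times0$ there are a diffeomorphism $\Psi$, preserving $c$ and fixing the zero section pointwise, and a semibasic form $\lambda$, vanishing on the zero section, such that
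\[
\Psi^*(\bar\omega+d\beta)=\bar\omega+d\lambda .
\]
Off the support of $\beta$ we have $\Psi=\mathrm{id}$ and $\lambda=0$.

In particular, if $\alpha$ is semibasic and $(\bar\omega+d\alpha+d\beta)^{N+1}=0$, then $\Psi^*\alpha+\lambda$ is a flattening near $A$. It equals $\alpha$ off the support of $\beta$, and it has the same pull-back to the zero section as $\alpha$.
\end{lemma}

\begin{proof}
Put $\omega_s=\bar\omega+s\,d\beta$. Near $A\times0$ there is a unique field $V_s$ tangent to the leaves for which $\lambda_s=i_{V_s}\omega_s+\beta$ is semibasic. It vanishes wherever $\beta$ does, so its flow $\Psi_s$ exists near $A\times0$ for $0\le s\le1$. Since $\frac{d}{ds}\Psi_s^*\omega_s=d\,\Psi_s^*\lambda_s$, we may take $\Psi=\Psi_1$ and $\lambda=\int_0^1\Psi_s^*\lambda_s\,ds$.
\end{proof}

\begin{remark}\label{cases}\rm
The hypotheses on $\beta$ hold in the following two situations.

(a) Let $\beta=u\,dh$, where $h$ is a function on $\cS$ and $u$ vanishes on the zero section. On the zero section $du$ is a combination of the $dq_j$ and $dp_j$. Hence $\bar\omega^{N-1}\wedge du\wedge dh$ has odd degree in these differentials and vanishes on the leaves. So $(\bar\omega+s\,d\beta)^N=\bar\omega^N$ on the leaves at these points.

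(b) Let $\eta$ be a closed two-form that pulls back to zero on the zero section and that vanishes, at points of the zero section, on the leaves of $\bar\cS$. Take for $\beta$ the primitive of $\eta$ given by the radial homotopy formula in $y$.
\end{remark}

By a \emph{Darboux chart} we mean coordinates $(\zeta_1,\dots,\zeta_{2n},c_1,\dots,c_r)$ on an open set $U\subset\cS$ in which
\[
\omega=\omega_\zeta+d\alpha_0,\qquad \omega_\zeta=\sum_{j=1}^n d\zeta_j\wedge d\zeta_{n+j},\qquad \alpha_0\text{ semibasic}.
\]
Such charts exist around every point. Indeed, the Darboux theorem with parameters gives a coordinate cube on which $\omega-\omega_\zeta$ vanishes on the leaves. The homotopy formula, applied first in $\zeta$ and then in $c$, gives a semibasic primitive. Replacing one $\zeta_j$ by $\zeta_j-c_1$ yields another Darboux chart.

The following lemma is the place where the added variables are essential.

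\begin{lemma}\label{step}
Let $\ell\ge1$ and let $\alpha$ be a flattening near $A$. Let $g$ be a diffeomorphism of $\cS$ that is the identity outside a compact subset $K$ of a Darboux chart $U$ and that changes only one coordinate, say $c_1$. Then there is a flattening near $g^{-1}(A)$ that has the same germs as $\alpha$ along $(A\setminus U)\times0$.
\end{lemma}

\begin{proof}
Over $U$ write $\alpha+\alpha_0=\sum f_i\,dc_i$. We first arrange that $f_1$ is constant on the zero section near $A\cap K$.

Choose $\chi:\cS\to[0,1]$ equal to $1$ near $A\cap K$, with compact support in the open set of those $x\in U$ for which $\alpha$ is defined at $(x,0)$. Put $w=q_1+ip_1$, and write $f_1(x,w)$ for the value of $f_1$ when the other added variables are zero. Fix a constant $C>f_1(x,0)$ on $\operatorname{supp}\chi$. Consider the equation
\begin{equation}\label{amplitude}
\tfrac12b^2+f_1(x,\varepsilon be^{i\vartheta})=C .
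\end{equation}
For $\varepsilon=0$ it has a simple positive root $b$. By the implicit function theorem and compactness, it has a smooth bounded solution $b(x,\vartheta,\varepsilon)$ for $x$ near $\operatorname{supp}\chi$, all angles $\vartheta$ and all small $\varepsilon$. Fix a small $\varepsilon>0$ and define on $\cS$
\[
\theta=c_1/\varepsilon^2,\qquad a(x)=\varepsilon\,\chi(x)\,b(x,\theta(x),\varepsilon).
\]
Let $T$ be the map of $\bar\cS$ that replaces $w$ by $w+ae^{i\theta}$. For small $\varepsilon$ it sends $A\times0$ into the domain of $\alpha$. From $dq_1\wedge dp_1=\frac12d\im(\bar w\,dw)$ we get
\[
T^*\omega_0=\omega_0+d\Bigl(\im(\bar we^{i\theta})\,da+\bigl(a\re(\bar we^{i\theta})+\tfrac12a^2\bigr)d\theta\Bigr).
\]
Therefore $T^*(\bar\omega+d\alpha)=\bar\omega+d\alpha_1+d\beta$, where
\[
\alpha_1=T^*\alpha+\bigl(a\re(\bar we^{i\theta})+\tfrac12a^2\bigr)d\theta,\qquad \beta=\im(\bar we^{i\theta})\,da .
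\]
The form $\alpha_1$ is semibasic and $\beta$ is as in Remark \ref{cases}(a). Lemma \ref{moser} gives a new flattening near $A$, which equals $\alpha$ off $\operatorname{supp}\chi$ and pulls back to the zero section as $\alpha_1$ does. On the zero section, where $\chi=1$, its coefficient $f_1$ is the left side of (\ref{amplitude}). So we may assume that $f_1(x,0)=C$ for $x$ near $A\cap K$.

Now put $h=c_1\circ g-c_1$ and $G=g\times\mathrm{id}$. Over $U$ we have $\bar\omega+d\alpha=\omega_\zeta+\omega_0+d\sum f_i\,dc_i$, and $G$ preserves the first two terms. Hence $G^*(\bar\omega+d\alpha)=\bar\omega+d\alpha_2+d\beta_2$, with
\[
\alpha_2=\sum_i(f_i\circ G)\,dc_i-\alpha_0,\qquad \beta_2=(f_1\circ G-C)\,dh .
\]
Outside $K$ these forms equal $\alpha$ and $0$, and we extend them accordingly. If $x\in g^{-1}(A)\cap K$, then $g(x)\in A\cap K$, so $f_1\circ G-C$ vanishes on the zero section near $x$. Thus Remark \ref{cases}(a) and Lemma \ref{moser} apply near $g^{-1}(A)$ and give the required flattening.
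\end{proof}

\begin{lemma}\label{isotopy}
Let $\ell,r\ge1$, let $\alpha$ be a flattening near $A$, and let $g$ be the end of an isotopy of the identity with compact support in an open set $O\subset\cS$. Then there is a flattening near $g(A)$ that has the same germs as $\alpha$ along $(A\setminus O)\times0$.
\end{lemma}

\begin{proof}
By the fragmentation lemma \cite[Ch.~2]{Banyaga}, $g$ is a finite product of diffeomorphisms, each isotopic to the identity with compact support in a Darboux chart contained in $O$. Subdividing these isotopies, we may assume that $g$ is supported in one such chart and is $C^1$-close to the identity.

Take linear coordinates $\xi$ in the chart whose coordinate fields are $\partial_{c_i}$ and $\partial_{c_1}+\partial_{\zeta_j}$, and let $g_k$ be the components of $g$. The maps $g^{(k)}=(g_1,\dots,g_k,\xi_{k+1},\dots,\xi_{2n+r})$ are diffeomorphisms with compact support in the chart. The map $g$ is the product of the factors $g^{(k)}\circ(g^{(k-1)})^{-1}$, and each factor moves points along one coordinate field. Such a factor changes only one of the $c_i$, either in the given Darboux chart or in the one where $\zeta_j$ is replaced by $\zeta_j-c_1$. Apply Lemma \ref{step} to the inverse of each factor in turn.
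\end{proof}

It follows that the existence of a flattening survives any deformation of the data that keeps the cohomology class, even one that changes the leaves.

\begin{proposition}\label{homotopy}
Let $\ell\ge1$ and let $(c^t,\omega^t)$, $0\le t\le1$, be a smooth family of admissible data with $\omega^t=\omega^0+d\beta^t$ for a smooth family $\beta^t$, $\beta^0=0$. If $(c^0,\omega^0)$ has a flattening near $\cS$, then so does $(c^1,\omega^1)$.
\end{proposition}

\begin{proof}
Reparametrize the family so that it is defined for $t\in\R$ and is constant for $t\le\frac13$ and for $t\ge\frac23$. We treat $t$ as one more Casimir. On $\cS\times\R$ the map $(c^t,t)$ and the form $\omega^0+d\beta$, with $d$ taken in all variables, are admissible data with the same $n$. The given flattening pulls back to a flattening near $A_0=\cS\times(-\infty,0]$.

Choose a locally finite open cover $O_1,O_2,\dots$ of $\cS$ and a partition of unity $\tau_j$ with compact supports in the $O_j$. Put
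\[
A_j=\{(x,t):t\le\tau_1(x)+\dots+\tau_j(x)\}.
\]
If $\chi$ has compact support and equals $1$ on $[0,1]$, the time-one flow of $\tau_j(x)\chi(t)\partial_t$ maps $A_{j-1}$ onto $A_j$. Lemma \ref{isotopy} gives successively flattenings near $A_j$, and the $j$th step changes no germs outside $O_j\times\R$. Locally over $\cS$, the sets and the germs are therefore eventually independent of $j$. The limit is a section of the sheaf of flattenings along the closed set $\cS\times(-\infty,1]\times0$, and by paracompactness it extends to a neighbourhood. Its restriction to $t=1$ is a flattening for $(c^1,\omega^1)$.
\end{proof}

We can now replace the differential problem by a homotopical one.

\begin{definition}
A \emph{model of rank $2N$} for $(c,\omega)$ consists of a manifold $W$, a closed two-form $\sigma$ of constant rank $2N$ on $W$, and a map $u_0:\cS\to W$, such that $u_0^*\sigma$ is cohomologous to $\omega$ and there is an isomorphism of symplectic vector bundles
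\[
J:T\cN\oplus\R^{2\ell}\to u_0^*(TW/\ker\sigma).
\]
\end{definition}

No relation between $J$ and the derivative of $u_0$ is required.

\begin{theorem}\label{hprinciple}
Let $\ell,r\ge1$. The operator $\bar\pi$ has a dual form on $\bar\cS$ cohomologous to $\bar\omega$ if and only if $(c,\omega)$ has a model of rank $2n+2\ell$.
\end{theorem}

\begin{proof}
A dual form $\sigma$ gives a model, with $W=\bar\cS$ and $u_0$ the zero section.

For the converse we use Gromov's $h$-principle for open, diffeomorphism-invariant relations on manifolds without compact components \cite[2.2.2]{Gromov}, \cite[Ch.~7]{EM}. The manifold $\cS$ has no compact component, since $c$ is a submersion. For any manifold $W$ with a closed two-form $\sigma$, call a map $(u,c'):\cS\to W\times\R^r$ a solution if $(c',u^*\sigma)$ is admissible. A formal solution is a map together with a bundle map $(L,C):T\cS\to TW\times\R^r$ over it, such that $(L^*\sigma)^n\wedge C_1\wedge\dots\wedge C_r$ vanishes nowhere. The theorem says that every formal solution is homotopic through formal solutions to a solution. It also says that two solutions which are homotopic through formal solutions are joined by a smooth family of solutions.

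We first find a flattening for some other data. Take $(W,\sigma)$ from the model, and let $P:T\cS\to T\cN$ be the projection along the $Y_i$. Lift $J\circ P$ to a bundle map $L_0:T\cS\to u_0^*TW$. Then $L_0^*\sigma=P^*\omega$, so $(L_0,dc)$ is a formal solution over $(u_0,c)$. Let $(L_t,C_t)$ be a homotopy from it to a solution $(u_1,c')$, covering maps $u_t$ to $W$. Put $\omega'=u_1^*\sigma$. Then $\omega'=\omega+d\beta$ for some one-form $\beta$.

The symplectic complements of $L_t(\ker C_t)$ in $u_t^*(TW/\ker\sigma)$ form a symplectic bundle over $\cS\times[0,1]$. It is trivial for $t=0$, hence also for $t=1$. Lift a symplectic frame for $t=1$ to vector fields $e_a$ along $u_1$. Using any Riemannian metric on $W$, define near the zero section
\[
F(x,y)=\exp_{u_1(x)}\Bigl(\sum_a y_ae_a(x)\Bigr).
\]
The form $\eta=F^*\sigma-\omega'-\omega_0$ is as in Remark \ref{cases}(b) for the data $(c',\omega')$, and $(F^*\sigma)^{N+1}=0$. Lemma \ref{moser}, with $\alpha=0$, gives a flattening near $\cS$ for $(c',\omega')$.

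It remains to join $(c',\omega')$ to $(c,\omega)$ through admissible data. Follow first the segment from $(dc,\omega)$ to $(dc,P^*\omega)$ and then the path $(C_t,L_t^*\sigma)$. This gives a path, which we denote by $(\tilde C_t,\eta_t)$, from $(dc,\omega)$ to $(dc',\omega')$ along which $\eta_t^n\wedge\tilde C_{t,1}\wedge\dots\wedge\tilde C_{t,r}\ne0$.

Let $\sigma'$ be the sum of $\omega$ and the differential of the tautological one-form on $T^*\cS$. The section $t\beta$ pulls $\sigma'$ back to $\omega+t\,d\beta$. Add to its tangent map the vertical bundle map $B_t:T\cS\to T^*\cS$ given by
\[
\langle B_tv,v'\rangle=\tfrac12(\eta_t-\omega-t\,d\beta)(v,v').
\]
The resulting bundle map pulls $\sigma'$ back to $\eta_t$, and $B_0=B_1=0$. Thus the solutions $(0,c)$ and $(\beta,c')$ for the target $(T^*\cS,\sigma')$ are homotopic through formal solutions. By Gromov's theorem they are joined by solutions $(v_t,c^t)$. The data $(c^t,v_t^*\sigma')$ are admissible, and the homotopy formula provides a smooth family of primitives of $v_t^*\sigma'-\omega'$. Proposition \ref{homotopy} gives a flattening for $(c,\omega)$, and Lemma \ref{global} completes the proof.
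\end{proof}

\begin{theorem}\label{existence}
Let $(c,\omega)$ be admissible data with $r$ Casimirs. Then $\bar\pi$ has a dual form on $\bar\cS$, cohomologous to $\bar\omega$, in each of the following cases:
\begin{enumerate}
\item $\ell\ge1$ and $\cS$ is homotopy equivalent to a CW complex of dimension at most $2n+2\ell+1$;
\item $\ell\ge\ell(r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $r\le1$, the antisymmetric matrix $\kappa$ vanishes and $\bar\omega$ is dual to $\bar\pi$. Let $r\ge2$, and let $\Gamma$ be the groupoid of germs of symplectomorphisms of $\R^{2N}$. The normal bundle and the class of the transverse symplectic form define a map
\[
B\Gamma\to BSp(2N,\R)\times K(\R,2).
\]
McDuff proved that its homotopy fibre is $2N$-connected \cite[Theorem 6.1]{McDuff}; see also \cite[Section 3]{LM}. In case 1, obstruction theory therefore gives a $\Gamma$-structure on $\cS$ with normal bundle $T\cN\oplus\R^{2\ell}$ and class $[\omega]$. Such a structure is represented by a neighbourhood $W$ of the zero section of its normal bundle, carrying a closed two-form whose kernel is complementary to the fibres \cite{Haefliger,LM}. This is a model, so Theorem \ref{hprinciple} applies.

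In case 2 we have $\ell\ge1$ and $2\ell+2\ge r$. Having no compact component, $\cS$ is homotopy equivalent to a complex of dimension at most $2n+r-1\le2n+2\ell+1$. So we are in case 1.
\end{proof}

\begin{remark}\rm
A dual form of $\bar\pi$ restricts on the zero section to a closed extension of the symplectic form of the leaves. So a Poisson operator whose kernel is spanned by the differentials of $r$ independent global Casimirs has a dual form after adding $\ell(r)$ pairs if and only if such an extension exists. The obstruction of \cite{GLSW,BS} is then the only one.
\end{remark}

\section{Reduction by arbitrary second-class constraints}

Let $(\Pi,\Omega)$ be a dual P-p pair on $\cM$, with Casimirs $c_i$, kernel fields $Y_i$ and symplectic foliation $\cN$. Let $\cS$ be a level set of functions $\varphi_1,\dots,\varphi_k$ that are \emph{second class}, in the sense that the matrix $\varphi_{ab}=\{\varphi_a,\varphi_b\}$ is invertible on $\cS$. This is the Dirac case of \cite{BM}, but we assume nothing about the functions $Y_i(\varphi_a)$. Let $\pi_R$ be the operator defined on $\cS$ by the Dirac bracket
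\begin{equation}\label{dirac}
\{f,g\}_D=\{f,g\}-\sum_{a,b}\{f,\varphi_a\}(\varphi^{-1})_{ab}\{\varphi_b,g\},
\end{equation}
and let $\omega_R=\Omega|_{\cS}$. We write $\dim\cS=2n+r$.

\begin{theorem}\label{criterion}
The data $(c|_{\cS},\omega_R)$ are admissible and their operator is $\pi_R$. The pair $(\pi_R,\omega_R)$ is a dual P-p pair if and only if
\begin{equation}\label{curvature}
\sum_{a,b}Y_i(\varphi_a)\,(\varphi^{-1})_{ab}\,Y_j(\varphi_b)=0\quad\text{on }\cS\text{ for all }i,j.
\end{equation}
\end{theorem}

\begin{proof}
Along $\cS$ put $X_a=\Pi\,d\varphi_a$ and $Z_a=\sum_b(\varphi^{-1})_{ba}X_b$. Then $Z_a(\varphi_b)=\delta_{ab}$ and $Z_a(c_j)=0$. The fields
\[
\tilde Y_i=Y_i-\sum_aY_i(\varphi_a)Z_a
\]
are tangent to $\cS$ and satisfy $\tilde Y_i(c_j)=\delta_{ij}$. So $c|_{\cS}$ is a submersion.

Since $\Omega(X_a,X_b)=\varphi_{ab}$, the $X_a$ span a symplectic subbundle of $T\cN$. Its orthogonal complement in $T\cN$ is $T\cS\cap T\cN$, which is therefore symplectic as well. This proves admissibility. By (\ref{dirac}), the Dirac Hamiltonian field of $g$ is $X_g-\sum_bX_g(\varphi_b)Z_b$. This is the orthogonal projection of $X_g$ to $T\cS\cap T\cN$, so the operator of the data is $\pi_R$.

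Finally, the $\tilde Y_i$ are $\Omega$-orthogonal to $T\cS\cap T\cN$, and $\Omega(Z_a,Z_b)=-(\varphi^{-1})_{ab}$. Hence $\kappa_{ij}=\Omega(\tilde Y_i,\tilde Y_j)$ is minus the left side of (\ref{curvature}), and Lemma \ref{dual} applies.
\end{proof}

The main theorem of \cite{BM} is the case $Y_i(\varphi_a)=0$. Condition (\ref{curvature}) also holds whenever the matrix $Y_i(\varphi_a)$ has rank at most one, in particular for all constraints when $r=1$.

Theorem \ref{criterion} has a converse, obtained from Gotay's symplectic thickening \cite{Gotay}. It shows that Dirac reduction leads to the whole problem of Section 2.

\begin{proposition}\label{realization}
All admissible data $(c,\omega)$ with $r$ Casimirs arise as in Theorem \ref{criterion} from a dual P-p pair with $r$ Casimirs and $2r$ second-class constraints.
\end{proposition}

\begin{proof}
On $Q=\cS\times\R^r$, with coordinates $\eta_i$ on the second factor, the form $\omega+\sum dc_i\wedge d\eta_i$ is symplectic. Indeed, its top power is a nonzero multiple of $\omega^n\wedge\prod_i(dc_i\wedge d\eta_i)$. Together with its inverse it gives a dual P-p pair on $\cM=Q\times\R^r$, whose Casimirs are the coordinates $s_i$ of the last factor. The Hamiltonian field of $c_i$ is $-\partial_{\eta_i}$, so $\{c_i,c_j\}=0$ and $\{c_i,\eta_j\}=\delta_{ij}$. The constraints $c_i-s_i$ and $\eta_i$ are thus second class. Their zero level is a copy of $\cS$, on which $s=c$ and $\Omega$ restricts to $\omega$.
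\end{proof}

We arrive at the main result.

\begin{theorem}\label{main}
Let $(\Pi,\Omega)$ be a dual P-p pair with $r$ Casimirs, let $\cS$ be a level set of arbitrary second-class constraints, and let $\ell(r)$ be given by (\ref{ell}). Denote by $\bar\pi_R$ the sum of $\pi_R$ and the canonical operator on $\cS\times\R^{2\ell}$.
\begin{enumerate}
\item For $\ell\ge\ell(r)$, the operator $\bar\pi_R$ belongs to a dual P-p pair defined on all of $\cS\times\R^{2\ell}$. Its Casimirs are the $c_i|_{\cS}$ and its form is cohomologous to $\omega_R+\omega_0$.
\item For $\ell,r\ge1$, such a pair exists if and only if $(c|_{\cS},\omega_R)$ has a model of rank $2n+2\ell$. In particular, $\ell=1$ suffices for every $r$ if $\cS$ is homotopy equivalent to a complex of dimension at most $2n+3$.
\item For every $r\ge2$ there are a pair and constraints for which $\bar\pi_R$ has no dual form, in any cohomology class, when $\ell<\ell(r)$.
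\end{enumerate}
\end{theorem}

\begin{proof}
Parts 1 and 2 follow from Theorems \ref{criterion}, \ref{hprinciple} and \ref{existence}.

By Proposition \ref{realization}, part 3 only requires suitable admissible data. If given data have no dual form after adding $\ell$ pairs, the same is true of their product with a line, whose coordinate is an additional Casimir. Indeed, by Lemma \ref{dual} a dual form on the product would restrict to a dual form on a level of that coordinate. Example \ref{node} below shows that $\ell=0$ fails for $r=2$, hence also for $r=3,4$. Example \ref{projective} shows that $\ell<m$ fails for $r=2m+1$ with $m\ge2$, hence also for $r=2m+2$.
\end{proof}

The added variables are inert: a Hamiltonian on $\cS$ generates the same motion on $\cS\times\R^{2\ell}$, with $y$ constant. One can often find them inside $\cM$, by leaving some of the constraints unimposed.

\begin{corollary}\label{partial}
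Let $\cS\subset\cS'$ be level sets of second-class constraints in $\cM$, with $\dim\cS'-\dim\cS=2\ell\ge2\ell(r)$. Suppose that the orthogonal complement of $T\cS\cap T\cN$ in $T\cS'\cap T\cN$ is a trivial symplectic bundle. Then the Dirac bracket of $\cS'$ has a dual form on a neighbourhood of $\cS$ in $\cS'$.
\end{corollary}

\begin{proof}
Extend a symplectic frame of the complement to fields $e_a$ on $\cS'$ tangent to the leaves. Let $F(x,y)$ be the image of $x\in\cS$ under the time-one flow of $\sum y_ae_a$. Near the zero section $F$ is a diffeomorphism onto a neighbourhood of $\cS$, and it preserves $c$. The form $F^*\Omega-\omega_R-\omega_0$ is as in Remark \ref{cases}(b). With $\Psi$ from Lemma \ref{moser}, the map $F\circ\Psi$ identifies $\bar\pi_R$ with the Dirac bracket of $\cS'$ near $\cS$. Now use Theorem \ref{main}.
\end{proof}

If $\cS$ is cut out of $\cS'$ by two further constraints, the complement has rank two and a global frame, so it is trivial. For $r\le4$ it is therefore enough to leave two constraints unimposed.

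\section{Examples}

The two examples below complete the proof of Theorem \ref{main}. The obstruction comes from areas in the first and from cohomology in the second.

\begin{example}\label{node}\rm
Take the canonical pair on $\cM=(\C^2\setminus0)\times\R^2$, with $\Omega=\frac i2\sum dz_j\wedge d\bar z_j$ and Casimirs $c_1,c_2$. Impose the two real constraints
\[
\varphi_1+i\varphi_2=z_1z_2-(c_1+ic_2)=0 .
\]
They are second class, since $\{\varphi_1,\varphi_2\}=|z_1|^2+|z_2|^2$. We have $\cS=\C^2\setminus0$, with leaves $F_b=\{z_1z_2=b\}$. For $b\ne0$ the leaf is a cylinder, while $F_0$ consists of the two punctured axes. We claim that $\pi_R$ has no dual form.

Suppose that it has one, with commuting kernel fields $Y_1,Y_2$ normalized by $Y_i(c_j)=\delta_{ij}$. They define a flat connection for the map $z\mapsto z_1z_2$, and its parallel transport preserves area wherever it is defined. For $0<\varepsilon<1$ the set $A_\varepsilon=\{z\in F_0:\varepsilon\le|z|\le1\}$ is a union of two annuli, of total area $2\pi(1-\varepsilon^2)$. For $b=b_1+ib_2$ small, depending on $\varepsilon$, the time-one flow $\Psi_b$ of $b_1Y_1+b_2Y_2$ is defined on $A_\varepsilon$ and maps it into $F_b$. The small discs $b\mapsto\Psi_b(z)$ are horizontal.

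Fix a small $\delta>0$. For $0<|b|\le\delta$, the images under $\Psi_b$ of the two unit circles are $C^1$-close to these circles, so they bound a compact annulus $C_b\subset F_b$. The $C_b$ form a bundle with compact fibres over the punctured disc, and its boundary is horizontal. Parallel transport of $C_b$ is therefore defined along every path in the punctured disc, and it depends only on the homotopy class of the path.

Let $h_b:C_b\to C_b$ be the transport around the circle through $b$ centred at $0$. The maps $h_b$ are conjugate to each other by area-preserving maps. So the area $\mu$ of the open set $\{z:h_b(z)\ne z\}$ does not depend on $b$. For $b$ small enough, $\Psi_b(A_\varepsilon)$ lies in $C_b$ and is fixed pointwise by $h_b$. By Stokes' theorem the area of $C_b$ tends to $2\pi$ as $b\to0$. Hence $\mu\le2\pi\varepsilon^2$ for every $\varepsilon$, and so $h_b$ is the identity.

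Every point of $C_b$ thus lies on a closed horizontal loop over the circle. The winding number of $z_1$ along this loop is a continuous function on the connected set $C_b$, so it is constant. On the boundary circle near the $z_1$-axis it equals $0$, because the loop bounds a horizontal disc on which $z_1\ne0$. On the other boundary circle the winding number of $z_2$ is $0$ for the same reason, so that of $z_1=b/z_2$ is $1$. This is a contradiction.

Here $n=1$ and $\cS$ is homotopy equivalent to $S^3$, so McDuff's theorem provides a model of rank $2$. Thus Theorem \ref{hprinciple} is false for $\ell=0$.
\end{example}

\begin{example}\label{projective}\rm
Let $m\ge2$ and $B=\R^{2m+1}\setminus0$, which is homotopy equivalent to $S^{2m}$. By Bott periodicity there is a complex vector bundle $V\to B$ of rank $m$ whose top Chern class $e$ is nonzero in real cohomology. Embed $V$ in a trivial bundle $B\times\C^K$. Let $\cS=\mathbf P(V)$, let $c:\cS\to B$ be the projection, and let $\omega$ be the pull-back of the integral Fubini--Study form of $\C P^{K-1}$. These are admissible data with $r=2m+1$ and $n=m-1$. By Proposition \ref{realization} they come from a Dirac reduction.

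Put $x=[\omega]$. By the projective bundle theorem, $H^*(\cS;\R)$ is free over $H^*(B;\R)$ with basis $1,x,\dots,x^{m-1}$, and $x^m=\pm e$. Consequently
\[
H^2(\cS;\R)=\R x,\qquad x^{2m-1}=\pm e\,x^{m-1}\ne0 .
\]
A dual form on $\cS\times\R^{2\ell}$ agrees with $\omega$ on each fibre $\C P^{m-1}\times0$, so its class is $x$. By Lemma \ref{dual}, $x^{m+\ell}=x^{n+\ell+1}=0$. This forces $m+\ell\ge2m$, that is, $\ell\ge m$.
\end{example}

\section{Conclusions}

We have determined what the Dirac reduction of a dual P-p pair gives when the kernel of the form is not tangent to the constraints. The restricted form stays dual exactly under condition (\ref{curvature}). With one or more added canonical pairs, the existence of a dual form is a question of homotopy theory. The number of pairs that suffices for all reductions with $r$ Casimirs is exactly $\ell(r)$.

We have not found a general criterion for the existence of a dual form on $\cS$ itself when $r\ge2$ and (\ref{curvature}) fails. Example \ref{node} shows that the homotopical criterion does not extend to that case.

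\end{document}
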